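\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,dsfont,geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}

\title{A short proof of the Markov approximation of the periodic multivariate Poisson autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short constructive proof of a theorem of Khabou, Cohen and Veraart: a stable periodic multivariate Poisson autoregression can be approximated, uniformly in time, by Markov chains whose kernels are exponential polynomials with prescribed decay rates. We truncate the kernel and delay it by a sum of independent geometric variables that is zero with high probability. By partial fractions, the new kernel is an exponential polynomial. Since a delay creates no mass, it is automatically stable. The proof needs no density result, treats both types of periodicity at once, and gives an explicit error bound.
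\end{abstract}

\section{Introduction}

Poisson autoregressions describe counts whose conditional mean is driven by earlier counts. They go back to the INGARCH model of Ferland \textit{et al.} \cite{FLO} and to Fokianos \textit{et al.} \cite{FRT}, and multivariate versions are studied in \cite{FSTD,DT}. When the memory is infinite, every new intensity requires the whole past, so a Markov substitute is desirable. One option is to discard the distant lags, as in \cite{DW,DFT}. Another is to replace the kernel by a linear combination of exponentials, each of which can be updated in one step.

Khabou, Cohen and Veraart \cite[Theorem 4.3]{KCV} showed that the second option is available for every stable periodic kernel, using only the exponentials $e^{-(2m+1)k/\tau}$ with $\tau>0$ fixed in advance. They prove that exponentials span a dense subspace of $\ell_2$, and transfer this to $\ell_1$ by a weighted Cauchy--Schwarz inequality. They then apply a continuity estimate in the kernel, which rests on a moment bound and on a series of convolution powers. Density gives no information on the approximating kernel beyond its closeness to the original, so its stability has to be checked separately (\textit{cf.} Remark \ref{rem:domination}). We know of no other proof of their theorem.

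The literature on Hawkes processes follows a similar route. Lemonnier and Vayatis \cite{LV} use polynomial approximation after an exponential change of variable. Khabou and Talbi \cite{KT} combine a continuity estimate with the density theorem of Kammler \cite{Kammler}, which is also invoked in the recent work of Bielecki \textit{et al.} \cite{BMY}.

Here we write the approximating kernel down instead. The effect of each of the last $n$ counts is postponed by a random time, namely a sum of $n$ independent geometric variables whose ratios are small, distinct and taken from the prescribed list. Distinctness makes the kernel an exponential polynomial, smallness makes it close to the original, and conservation of mass makes it stable. A one-line induction, used twice, then compares the two processes.

The ingredients are classical. Sums of exponential times are the basis of the method of stages in queueing theory, and Botta and Harris \cite{BH} use Erlang mixtures to show that signed mixtures of exponential laws are weakly dense. The closest idea to our construction is the replacement of a multiple pole of a transfer function by nearby simple poles, see Fisher \textit{et al.} \cite{FHD}. Coupling two processes through common Poisson noise is standard \cite{BM}, and our last estimate has the same form as the first-moment case of \cite[Proposition 4.1]{KCV}. The contribution of this note is the choice of a single delay, common to all lags and seasons, which settles approximation and stability together.

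Section \ref{sec:model} recalls the model. Section \ref{sec:approx} defines the delayed kernel and states the theorem. Appendices \ref{app:proofs} and \ref{app:lemma} contain the complete proof, which uses none of the works cited above.

\section{The model}\label{sec:model}

\subsection{Notations}

We write $\N^*=\{1,2,\dots\}$ and $\mathds 1=(1,\dots,1)\in\R^d$. Absolute values, maxima and the order $\preceq$ are understood entry by entry, for vectors and matrices alike, and $\rho$ is the spectral radius. The word periodic always refers to a fixed period $p\in\N^*$. The jump rate $\psi:\R\to\R_+$ is $L$-Lipschitz and acts on vectors entry by entry.

Let $N_t^{(i)}$, for $t\in\N^*$ and $1\le i\le d$, be independent Poisson processes of unit rate. Put $N_t(X)=(N_t^{(i)}(X^{(i)}))_{1\le i\le d}$ for $X\in\R_+^d$, and $\F_t=\sigma(N_1,\dots,N_t)$. A Poisson increment over an interval is non-negative and has the length of the interval as its mean. Conditioning on $\F_{t-1}$ therefore gives
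\begin{equation}\label{eq:poisson}
\E N_t(X)=\E X,\qquad \E|N_t(X)-N_t(X')|=\E|X-X'|
\end{equation}
for all $\F_{t-1}$-measurable $X,X'$ with values in $\R_+^d$.

\subsection{Type I and Type II periodic Poisson autoregressions}

Let $(\mu_v)_{v\in\Z}$ be vectors of $\R^d$ and $(\phi^{(v)}_k)_{v\in\Z,\,k\in\N^*}$ be real $d\times d$ matrices, both periodic in $v$. The two models of \cite{KCV} can be written together as
\begin{equation}\label{eq:model}
Y_t=N_t(\lambda_t),\qquad
\lambda_t=\psi\Big(\mu_t+\sum_{k=1}^{t-1}\phi^{(s(t,k))}_{t-k}\,Y_k\Big),\qquad t\in\N^*,
\end{equation}
where $s(t,k)=t$ for Type I periodicity and $s(t,k)=k$ for Type II periodicity. The initial count $Y_0$ of \cite{KCV} does not enter these sums and is omitted. By induction on $t$, each $Y_t$ is $\F_t$-measurable and integrable. We work under the stability condition of \cite{KCV}.

\begin{Assumption}\label{ass:stability}
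There are non-negative matrices $A_k$ such that $L|\phi_k^{(v)}|\preceq A_k$ for all $v$ and $k$, and the sum $S=\sum_{k\ge1}A_k$ is finite with $\rho(S)<1$.
\end{Assumption}

The error bound will involve the non-negative matrix and vector
$$R=(I-S)^{-1}=\sum_{j\ge0}S^j,\qquad b=\max_{v=1,\dots,p}\psi(\mu_v).$$

\section{The universal Markov approximation by a random delay}\label{sec:approx}

\subsection{The delayed kernel}

Fix $\tau>0$ and $n\in\N^*$, and set
$$x_m=e^{-(2m+1)/\tau},\qquad \theta_n=\sum_{m>n}x_m,\qquad \Delta_n=\sum_{k>n}A_k+2\theta_nS.$$
Both $\theta_n$ and $\Delta_n$ tend to zero as $n\to+\infty$. The delay is a sum of $n$ independent geometric variables on $\{0,1,\dots\}$ with ratios $x_{n+1},\dots,x_{2n}$. Its law $(h_j)_{j\ge0}$ has generating function
$$H(z)=\sum_{j\ge0}h_jz^j=\prod_{m=n+1}^{2n}\frac{1-x_m}{1-x_mz},\qquad |z|\le1.$$
Thus $h_j\ge0$ and $\sum_jh_j=1$, while $1-h_0\le\theta_n$ by the union bound. Truncating $\phi$ at lag $n$ and delaying it gives the kernel
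\begin{equation}\label{eq:kernel}
\bar\phi^{(v)}_k=\sum_{j=1}^{\min(k,n)}h_{k-j}\,\phi^{(v)}_j,\qquad k\in\N^*.
\end{equation}

\begin{Proposition}\label{prop:kernel}
Under Assumption \ref{ass:stability}, the following hold.
\begin{enumerate}
\item There are real matrices $G^{(m)}_v$, periodic in $v$, such that $\bar\phi^{(v)}_k=\sum_{m=1}^{2n}G_v^{(m)}x_m^k$ for all $v$ and $k$.
\item There are non-negative matrices $\bar A_k$ and $D_k$ such that, for all $v$ and $k$,
$$L|\bar\phi^{(v)}_k|\preceq\bar A_k,\qquad L|\phi^{(v)}_k-\bar\phi^{(v)}_k|\preceq D_k,\qquad
\sum_{k\ge1}\bar A_k=S,\qquad \sum_{k\ge1}D_k\preceq\Delta_n.$$
\end{enumerate}
\end{Proposition}
\begin{proof}
See Appendix \ref{proof:kernel}.
\end{proof}

\subsection{The approximation theorem}

The next statement is \cite[Theorem 4.3]{KCV}, supplemented by the bound \eqref{eq:bound}.

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass:stability} hold, let $Y$ be given by \eqref{eq:model}, and let $\tau,\varepsilon>0$. There exist $q\in\N^*$ and matrices $(G_t^{(m)})_{t\in\Z,\,1\le m\le q}$, periodic in $t$, such that
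$$\E|Y_t-\bar Y_t|\preceq\varepsilon\mathds 1\qquad\text{for all }t\in\N^*,$$
where $\bar Y$ is defined as follows.
\begin{enumerate}
\item For Type I periodicity, $(\bar Y,\xi^{(1)},\dots,\xi^{(q)})$ is the Markov chain with $\xi_1^{(m)}=0$ and
$$\bar Y_t=N_t\Big(\psi\Big(\mu_t+\sum_{m=1}^qG_t^{(m)}\xi_t^{(m)}\Big)\Big),\qquad
\xi^{(m)}_{t+1}=e^{-\frac{2m+1}{\tau}}\big(\xi^{(m)}_t+\bar Y_t\big).$$
\item For Type II periodicity, $(\bar Y,\zeta^{(1)},\dots,\zeta^{(q)})$ is the Markov chain with $\zeta_1^{(m)}=0$ and
$$\bar Y_t=N_t\Big(\psi\Big(\mu_t+\sum_{m=1}^q\zeta_t^{(m)}\Big)\Big),\qquad
\zeta^{(m)}_{t+1}=e^{-\frac{2m+1}{\tau}}\big(\zeta^{(m)}_t+G_t^{(m)}\bar Y_t\big).$$
\end{enumerate}
More precisely, for every $n\in\N^*$, the choice $q=2n$ with the matrices of Proposition \ref{prop:kernel} gives
\begin{equation}\label{eq:bound}
\E|Y_t-\bar Y_t|\preceq R\,\Delta_nR\,b\qquad\text{for all }t\in\N^*.
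\end{equation}
\end{Theorem}
\begin{proof}
See Appendix \ref{proof:main}.
\end{proof}

\begin{Remark}
Three further facts can be read off from the construction.
\begin{enumerate}
\item The error is $O(q^{-\beta})$ if $A_k=O(k^{-1-\beta})$ for some $\beta>0$. It is exponentially small in $q$ if $A_k$ decays exponentially.
\item For every $n$, the kernel $\bar\phi$ satisfies Assumption \ref{ass:stability} with the same matrix $S$.
\item By \eqref{eq:kernel}, $\bar\phi$ is non-negative whenever $\phi$ is. If $\phi_k^{(v)}=\alpha_k^{(v)}I+\beta_k^{(v)}W$ for a network matrix $W$, then $\bar\phi$ also has this form.
\end{enumerate}
\end{Remark}

\begin{Remark}\label{rem:domination}
The proof in \cite[Appendix A.7]{KCV} obtains stability by asserting that a close enough exponential polynomial is dominated by the original sequence $(A_k)$. This can fail. Take $d=p=L=1$, $\phi_1=A_1=1/2$ and $\phi_k=A_k=0$ for $k\ge2$. A linear combination of the sequences $(x_m^k)_k$ that vanishes for all $k\ge2$ is zero, by the Vandermonde determinant, so it is at distance $1/2$ from $\phi$. That step can be mended by enlarging $(A_k)$ and using the continuity of $\rho$. The issue does not arise here, because the dominating sequence is delayed along with the kernel.
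\end{Remark}

\section{Conclusion}

The Markov approximation follows from one partial fraction expansion and one induction, with no loss in the hypotheses or in the choice of exponentials. The construction is not intended as a fitting procedure: its coefficients $G_v^{(m)}$ can be very large, and the bound \eqref{eq:bound} does not improve on truncation at lag $n$. In particular, it does not explain the good accuracy that \cite{KCV} observe numerically with only a few exponentials.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:kernel}}\label{proof:kernel}

By \eqref{eq:kernel},
$$\sum_{k\ge1}\bar\phi_k^{(v)}z^{k-1}=H(z)\sum_{j=1}^n\phi^{(v)}_jz^{j-1}.$$
Each entry on the right is a polynomial of degree less than $n$ divided by $\prod_{m=n+1}^{2n}(1-x_mz)$, which has $n$ distinct real roots. It therefore has a unique partial fraction expansion, and we can write
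$$\sum_{k\ge1}\bar\phi_k^{(v)}z^{k-1}=\sum_{m=n+1}^{2n}G_v^{(m)}\frac{x_m}{1-x_mz}.$$
Uniqueness makes $G_v^{(m)}$ periodic in $v$. Set $G_v^{(m)}=0$ for $m\le n$. Comparing the coefficients of $z^{k-1}$ proves the first point.

For the second point, separate the term $j=k$ in \eqref{eq:kernel} to get
$$\phi_k^{(v)}-\bar\phi_k^{(v)}=\mathds 1_{k>n}\,\phi_k^{(v)}+\mathds 1_{k\le n}(1-h_0)\phi_k^{(v)}-\sum_{j=1}^{\min(k-1,n)}h_{k-j}\,\phi_j^{(v)}.$$
This identity and \eqref{eq:kernel} show that the two lag-by-lag bounds hold with
$$\bar A_k=\sum_{j=1}^kh_{k-j}A_j,\qquad
D_k=\mathds 1_{k>n}A_k+(1-h_0)A_k+\sum_{j=1}^{k-1}h_{k-j}A_j.$$
Since $\sum_{j\ge0}h_j=1$, summing over $k$ gives $\sum_k\bar A_k=S$ and $\sum_kD_k=\sum_{k>n}A_k+2(1-h_0)S\preceq\Delta_n$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}

As $\Delta_n\to0$, it is enough to prove \eqref{eq:bound}. In both systems, the state at time $t+1$ is a function of the state at time $t$ and of $N_{t+1}$, which is independent of $\F_t$. They are thus Markov chains, with periodic transitions. Unrolling the recursions gives
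$$\xi_t^{(m)}=\sum_{k=1}^{t-1}x_m^{t-k}\,\bar Y_k,\qquad
\zeta_t^{(m)}=\sum_{k=1}^{t-1}x_m^{t-k}\,G_k^{(m)}\bar Y_k.$$
By the first point of Proposition \ref{prop:kernel}, for either type, $\bar Y$ is therefore the autoregression \eqref{eq:model} with $\bar\phi$ in place of $\phi$. Call its intensity $\bar\lambda$.

We now use \eqref{eq:poisson}, the Lipschitz property of $\psi$ and the second point of Proposition \ref{prop:kernel}. The bounds of that point hold in every season, so the type of periodicity plays no further role. First,
$$\E\bar Y_t=\E\bar\lambda_t\preceq b+\sum_{k=1}^{t-1}\bar A_{t-k}\,\E\bar Y_k,$$
so $\E\bar Y_t\preceq Rb$ by Lemma \ref{lem:induction}. Next, decomposing each term as $\phi Y-\bar\phi\bar Y=(\phi-\bar\phi)\bar Y+\phi(Y-\bar Y)$,
\begin{align*}
\E|Y_t-\bar Y_t|=\E|\lambda_t-\bar\lambda_t|
&\preceq\sum_{k=1}^{t-1}D_{t-k}\,\E\bar Y_k+\sum_{k=1}^{t-1}A_{t-k}\,\E|Y_k-\bar Y_k|\\
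&\preceq\Delta_nRb+\sum_{k=1}^{t-1}A_{t-k}\,\E|Y_k-\bar Y_k|.
\end{align*}
Lemma \ref{lem:induction} turns this into \eqref{eq:bound}. \qed

\section{A preliminary lemma}\label{app:lemma}

\begin{Lemma}\label{lem:induction}
Let $(B_k)_{k\ge1}$ be non-negative matrices with sum $S$, and let $c\in\R_+^d$. If vectors $u_t\in\R_+^d$ satisfy $u_t\preceq c+\sum_{k=1}^{t-1}B_{t-k}u_k$ for all $t\in\N^*$, then $u_t\preceq Rc$ for all $t\in\N^*$.
\end{Lemma}
\begin{proof}
If $u_k\preceq Rc$ for all $k<t$, which is vacuous for $t=1$, then $u_t\preceq c+SRc=Rc$.
\end{proof}

\end{document}
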